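# A GENERAL SCHUR–WEYL DUALITY FOR BASIC LIE SUPERALGEBRAS

Claude

*Autonomous unpublished manuscript*

Abstract

We give a necessary and sufficient condition for a family of invariant tensors to generate, by means of diagrams, all homomorphisms between the mixed tensor powers of a module for a basic classical supergroup. The condition is geometric, has one proof for all types, and applies to every module of trivial source. For such a module, finitely many generators and finitely many relations always suffice. These modules include the summands of tensor space for $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$, and all irreducible modules for $D(2,1;\alpha)$, $G(3)$ and $F(4)$. We deduce a first fundamental theorem of invariant theory for the exceptional superalgebras, and determine when the invariants of the adjoint module are spanned by trivalent graphs. We also exhibit irreducible modules for $\mathfrak{gl}(n|n)$ and $\mathfrak{osp}(2n|2n)$ whose invariants are not generated by any finite set of tensors.

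Outline

0. Introduction
1. Trivial source modules
2. Invariants and the Brauer functors
3. The duality theorem
4. Relations among diagrams
5. The exceptional superalgebras and the adjoint module
6. Modules with no finite set of generating tensors

## 0. Introduction

*Summary of results*

Let $V$ be a finite dimensional module for a basic classical supergroup $G$. We ask whether every $G$-homomorphism between mixed tensor powers of $V$ can be assembled from finitely many invariant tensors, and how to recognize a family of tensors with this property.

For the natural module of $GL(m|n)$, Berele and Regev [BR] and Sergeev [Se1] showed that permutations suffice. Benkart, Lee Shader and Ram [BLR] constructed the action of the Brauer algebra in the orthosymplectic case. As their last open problem they asked for a general Schur–Weyl duality theorem, preferably with a single proof for all cases. It has since been proved that Brauer diagrams span the centralizer of $OSp(m|2n)$ ([Se2], [DLZ], [LZ1]). These proofs are specific to the natural module, and they do not reach the exceptional superalgebras.

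Our aim is a theorem that is specific neither to one module nor to one type. Let $k$ be the defect of $G$. In Section 1 we single out the class of *trivial source* modules. Such a module has reductions $V=V_0,V_1,\dots,V_k$, acted on by supergroups $H_0,\dots,H_k$, and a family $t$ of invariant tensors has reductions $t_0,\dots,t_k$. We

(i) prove that the diagrams in $t$ span all homomorphisms if and only if, for every $r$, the stabilizer of $t_r$ in $GL(V_r)$ is $H_r$ and the orbit of $t_r$ is closed (Theorem 3.3);

(ii) prove that a finite family with this property always exists, and that the relations among its diagrams are finitely generated (Theorems 3.3 and 4.1);

(iii) show that the class contains all typical irreducible modules, all summands of tensor space (in particular the modules $T^\lambda$ of [BLR]), and *all* irreducible modules when $k\le1$ (Lemma 1.4 and Theorem 5.1);

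(iv) show that the bracket and the invariant form generate the invariants of the automorphism group on the adjoint module for $D(2,1;\alpha)$, $G(3)$, $F(4)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, and $\mathfrak{osp}(m|2n)$, with the single exception $m=2n+8$ (Theorem 5.2);

(v) show that finite generation fails for certain irreducible modules outside the class (Theorem 6.1).

*Remarks on the results in this paper*

(a) For a reductive group, a single closed orbit condition decides whether given tensors generate all invariants; see Schrijver [Sch] and Derksen and Makam [DM]. Proposition 3.2 carries that argument over to supergroups, where it controls only the maps that factor through projective modules. The space $GL(V)/H$ is also the main tool of [DLZ]. Results (iv) and (v) show that this one condition is not enough in general.

(b) For the natural module of $OSp(m|2n)$, the relations among Brauer diagrams were found in [LZ2], [Z] and [C]. The chain of tensor ideals in [C] is the model for our filtration. We use none of these results, and we assume duality only for $GL(V)$. We know of no earlier first fundamental theorem for the exceptional superalgebras, and of no earlier general finiteness theorem such as (ii).

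(c) The term "trivial source", the functors $\mathrm{Br}_r$ and the form of Theorem 2.1 are borrowed from Broué's theory of $p$-permutation modules for finite groups [Br]. The substitute for a Sylow subgroup is the splitting subgroup of Serganova, Sherman and Vaintrob ([SS1], [SV]). Their results and the localization theorem of [SS2] are the main outside ingredients of our proof.

(d) For $\mathfrak{gl}(m|1)$, $\mathfrak{osp}(2m|2)$ and $\mathfrak{osp}(2|2n)$, Theorem 5.1 also follows from the branching theorem of Entova-Aizenbud, Serganova and Sherman [ESS]. The trivalent graphs in (iv) are those studied by Cvitanović [Cv] and Vogel [V]. For $\mathfrak{gl}(n|n)$, Heidersdorf and Weissauer [HW] studied the tensor powers of the module in (v) modulo negligible morphisms, and the group $SL_2$ of Section 6 occurs in their work.

(e) We treat the half of the duality which says that diagrams span the centralizer of $G$, and we work over $\mathbb C$. We do not treat quantum groups. Theorem 4.1 proves that a finite set of relations exists but does not list one.

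*Open problems*

(1) We expect that an irreducible module has a finite generating family of tensors only if it has trivial source. Theorem 6.1 proves non-finiteness for two series of modules only.

(2) Find explicit defining relations for trivalent graphs for $D(2,1;\alpha)$, $G(3)$ and $F(4)$.

(3) Find the analogue of trivial source modules for $\mathfrak q(n)$ and $\mathfrak p(n)$.

## 1. Trivial source modules

*Conventions*

An affine algebraic supergroup $H$ is *quasireductive* if $H_{\bar0}$ is reductive. Its finite dimensional modules then form a category $\mathrm{Rep}\,H$ with enough projectives, in which projectives and injectives coincide [S2]. If $H'\subseteq H$ are both quasireductive, then $H/H'$ is smooth and affine, with underlying variety $H_{\bar0}/H'_{\bar0}$ [MT]. Hence restriction to $H'$ preserves projectives.

Throughout, $G$ is a quasireductive supergroup whose identity component is $GL(m|n)$, is $SOSp(m|2n)$, or has Lie superalgebra $D(2,1;\alpha)$, $G(3)$ or $F(4)$. We assume that $G$ preserves a nondegenerate invariant form $\kappa$ on $\mathfrak g=\mathrm{Lie}\,G$.

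Fix a maximal torus $T$ and an element $\theta\in T$ with $\theta^2=1$ which acts on $\mathfrak g$ as the parity operator. We consider only modules on which $\theta$ acts as the parity operator. For an indecomposable module of a connected group, this just fixes the choice of parity.

In the three cases the defect $k$ is $\min(m,n)$, $\min(\lfloor m/2\rfloor,n)$ and $1$. Put $[r]=\{1,\dots,r\}$. For $i\in[k]$ let $\beta_i=\epsilon_i-\delta_i$ in the first two cases, and let $\beta_1$ be an isotropic root in the exceptional cases. Choose root vectors $x_i\in\mathfrak g_{\beta_i}$ and $y_i\in\mathfrak g_{-\beta_i}$, and put $z_i=[x_i,y_i]$.

For $S\subseteq[k]$ let $\mathfrak s_S$ be the span of the $x_i,y_i,z_i$ with $i\in S$. Let $K_S$ be the subgroup with even part $T$ and odd part $(\mathfrak s_S)_{\bar1}$, and write $K=K_{[k]}$.

The centralizer of $z_1,\dots,z_r$ in $\mathfrak g$ is

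$$\mathfrak n_r=\mathfrak{gl}(1|1)^{\oplus r}\oplus\mathfrak g^{(r)}. \tag{1.1}$$

Here $\mathfrak g^{(r)}$ is $\mathfrak{gl}(m-r|n-r)$ or $\mathfrak{osp}(m-2r|2n-2r)$. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$, the algebra $\mathfrak g^{(1)}$ is $\mathbb C$, $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ respectively.

Let $N_r$ be the subgroup with Lie superalgebra $\mathfrak n_r$ whose even part is the normalizer of $\mathfrak s_{[r]}$ in $G_{\bar0}$. It is quasireductive, and $N_0=G$.

In the non-exceptional cases $\mathfrak g$ contains $\mathfrak{gl}(k|k)$. The permutation matrices in the diagonal subgroup $GL_k$ give elements $w_\sigma\in G_{\bar0}$ with $w_\sigma x_i=x_{\sigma(i)}$ and $w_\sigma y_i=y_{\sigma(i)}$. When $k\le1$ we need only $w_1=1$.

*Splitting and localization*

Let $u\in\mathfrak g_{\bar1}$ be such that $u^2=\frac12[u,u]$ is semisimple. The Duflo–Serganova functor sends a module $M$ to the cohomology $DS_uM$ of $u$ on the kernel of $u^2$. It is symmetric monoidal, and it kills projective modules when $u\neq0$ [GHSS].

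**Theorem 1.2.** *([SS1], [SV].) The restriction map $\mathrm{Ext}^1_G(M,M')\to\mathrm{Ext}^1_K(M,M')$ is injective for all $M,M'$. Equivalently, there is a $G$-invariant functional $\int\colon\mathbb C[G/K]\to\mathbb C$ with $\int1=1$.*

The cited papers prove this for connected $G$ and a subgroup of $K$. The version above follows at once.

**Theorem 1.3.** *([SS2].) Let $Y$ be a smooth affine $G$-supervariety, and let $u$ be as above. Let $Z\subseteq Y$ be a smooth closed $u$-stable subvariety which contains the zeros of $u$, and suppose that $u$ is invertible on the conormal bundle of $Z$. Then restriction gives an isomorphism $DS_u\mathbb C[Y]\cong DS_u\mathbb C[Z]$.*

*Types and trivial sources*

A $K$-module has *type $S$* if it is a direct summand of $U(\mathfrak k)\otimes_{U(\mathfrak k_S)}A$, for some $K_S$-module $A$ on which $\mathfrak s_S$ acts as zero. On a module of type $S$ the algebra $\mathfrak s_S$ acts as zero, and the module is projective over $K_{[k]\setminus S}$.

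A $G$-module $X$ has *trivial source* if, as a $K$-module,

$$X=\bigoplus_{S\subseteq[k]}X_S\qquad\text{with }X_S\text{ of type }S.$$

**Lemma 1.4.** *The class of trivial source modules is closed under direct sums, summands, duals and tensor products. It contains the projective modules, the one-dimensional modules, the natural modules of $GL(m|n)$ and $OSp(m|2n)$, and the adjoint modules of the exceptional superalgebras.*

*Proof.* Closure under summands follows from the Krull–Schmidt theorem. The dual of an induced module as above is again of that form. By the tensor identity and the Poincaré–Birkhoff–Witt theorem, the tensor product of modules of types $S$ and $S'$ has type $S\cap S'$.

Projective modules have type $\emptyset$, and one-dimensional modules have type $[k]$. A natural module is a sum $U_1\oplus\dots\oplus U_k\oplus U'$, where $\mathfrak s_{[k]}$ kills $U'$, the element $z_i$ is invertible on $U_i$, and $\mathfrak s_{\{j\}}$ kills $U_i$ for $j\ne i$. Thus $U_i$ has type $[k]\setminus\{i\}$.

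For an exceptional $\mathfrak g$, the nonzero eigenspaces of $z_1$ are projective over $K$, and so is the summand $\mathfrak{gl}(1|1)$ in (1.1). The summand $\mathfrak g^{(1)}$ has type $\{1\}$. ∎

*The Brauer functors*

For a trivial source module $X$ put

$$\mathrm{Br}_SX=X^{\mathfrak s_S}/(X^{\mathfrak s_S}\cap\mathfrak s_SX),\qquad \mathrm{Br}_r=\mathrm{Br}_{[r]},\qquad \mathrm{Br}_{k+1}=0.$$

We write $\mathrm{Br}_Sf$ for the class of an invariant vector $f$.

**Lemma 1.5.**

(a) *$\mathrm{Br}_SX\cong\bigoplus_{S'\supseteq S}X_{S'}$. If $u=\sum_{i\in S}u_i$ with $0\neq u_i\in\mathbb Cx_i+\mathbb Cy_i$, then the natural map $\mathrm{Br}_SX\to DS_uX$ is an isomorphism.*

(b) *$\mathrm{Br}_r$ is a symmetric monoidal functor to $N_r$-modules on which $\mathfrak s_{[r]}$ acts as zero, and $\mathrm{Br}_{r+1}\mathrm{Br}_r=\mathrm{Br}_{r+1}$.*

(c) *If $r<k$ and $\varphi\in\mathrm{Br}_rX$ is $N_r$-invariant, then $\mathrm{Br}_{r+1}\varphi$ is $N_{r+1}$-invariant.*

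*Proof.* If $i\in S\setminus S'$, then $X_{S'}$ is projective over $K_{\{i\}}$. So its $\mathfrak s_S$-invariants lie in $x_iy_iX_{S'}$. Also $DS_uX_{S'}=0$, since $X_{S'}$ is projective over $K_{[k]\setminus S'}$. If $S\subseteq S'$, then $\mathfrak s_S$ kills $X_{S'}$. This proves (a), and (b) follows.

Part (c) is clear for $r=0$, so we may assume that $\mathfrak g$ is not exceptional. Put $u=x_1+\dots+x_{r+1}$. The diagonal subgroup $GL_{r+1}$ is connected, commutes with $u$, and has its Lie algebra inside $[u,\mathfrak g_{\bar1}]$. It therefore acts trivially on $DS_uX$. By (a), the elements $w_\sigma$ with $\sigma\in S_{r+1}$ act trivially on $\mathrm{Br}_{r+1}X$.

An element of $(N_{r+1})_{\bar0}$ can be multiplied by an element of its identity component so as to normalize $T$. Hence it permutes the subalgebras $\mathfrak s_{\{i\}}$, $i\le r+1$. It follows that $N_{r+1}$ is generated by $N_r\cap N_{r+1}$ and these $w_\sigma$, which proves (c). ∎

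## 2. Invariants and the Brauer functors

Fix a trivial source module $V$, and put $V^{a,b}=V^{\otimes a}\otimes(V^*)^{\otimes b}$. Let $\mathcal T(V)$ be the category of summands of finite direct sums of these *mixed tensor spaces*. Put

$$V_r=\mathrm{Br}_rV,\qquad H_r=\text{the image of }N_r\text{ in }GL(V_r).$$

The category $\mathrm{Rep}\,H_k$ is semisimple, because $\mathfrak g^{(k)}$ is a reductive Lie algebra or $\mathfrak{osp}(1|2l)$.

**Theorem 2.1.** *Let $X\in\mathcal T(V)$ and $0\le r\le k$.*

(a) *If $\varphi\in(\mathrm{Br}_rX)^{N_r}$ and $\mathrm{Br}_{r+1}\varphi=0$, then $\varphi\colon\mathbb C\to\mathrm{Br}_rX$ factors through a projective $H_r$-module.*

(b) *The map $\mathrm{Br}_r\colon X^G\to(\mathrm{Br}_rX)^{N_r}$ is surjective.*

*Proof.* Identify $\mathrm{Br}_rX$ with $\bigoplus_{S\supseteq[r]}X_S$. Suppose that $\varphi$ is $N_r$-invariant and $\mathrm{Br}_{r+1}\varphi=0$. The elements $w_\sigma$ which permute $r+1,\dots,k$ lie in $N_r$, so $\mathrm{Br}_{[r]\cup\{j\}}\varphi=0$ for every $j>r$. Thus

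$$\varphi\in(X_{[r]})^K\subseteq X. \tag{2.2}$$

(a) The case $r=k$ is clear, so let $r<k$. Embed $\mathbb C$ in an injective $H_r$-module $E$. The obstruction to extending $\varphi$ to $E$ lies in $\mathrm{Ext}^1_{H_r}(E/\mathbb C,\mathrm{Br}_rX)$.

Let $G^{(r)}$ be the connected subgroup with Lie superalgebra $\mathfrak g^{(r)}$, and let $K^{(r)}=K\cap G^{(r)}$. The module $X_{[r]}$ is injective over $K^{(r)}$. By (2.2), the obstruction vanishes on $K^{(r)}$. By Theorem 1.2 for $G^{(r)}$, it vanishes on $G^{(r)}$.

The odd part of $\mathrm{Lie}\,H_r$ is the image of $\mathfrak g^{(r)}_{\bar1}$. So a $G^{(r)}$-splitting of an extension of $H_r$-modules can be averaged over the reductive group $(H_r)_{\bar0}$ to give an $H_r$-splitting. Hence the obstruction is zero, and $\varphi$ factors through $E$.

(b) We use descending induction on $r$; for $r=0$ there is nothing to prove. Let $\varphi\in(\mathrm{Br}_rX)^{N_r}$. By Lemma 1.5(c) and induction, there is $f'\in X^G$ with $\mathrm{Br}_{r+1}f'=\mathrm{Br}_{r+1}\varphi$. After subtracting $\mathrm{Br}_rf'$, we may assume (2.2).

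The function $s(gK)=g\varphi$ is a $G$-invariant element of $\mathbb C[G/K]\otimes X$. Put

$$f=(\textstyle\int\otimes\,1)(s)\in X^G.$$

The $w_\sigma$ normalize $K$ and so act on $G/K$ on the right. By averaging, we may assume that $\int$ is invariant under them. We shall show that

$$\mathrm{Br}_rf=\binom kr^{-1}\varphi. \tag{2.3}$$

Take $u=\sum_{i\le r}(x_i+c_iy_i)$, with nonzero $c_i$ so general that $u^2=\sum c_iz_i$ has centralizer $\mathfrak n_r$. For each $S\subseteq[k]$ of size $r$, choose $w_S=w_\sigma$ carrying $\mathfrak s_S$ to $\mathfrak s_{[r]}$, with $w_{[r]}=1$. Put

$$Z_S=N_rw_SK/K,\qquad Z=\bigsqcup_SZ_S.$$

The union is disjoint because $g^{-1}\mathfrak s_{[r]}=\mathfrak s_S$ at every point $gK$ of $Z_S$. Each $Z_S$ is a union of components of the fixed locus of $u^2$. It is therefore smooth and closed, and $u$ is invertible on its conormal bundle. Since $\mathfrak s_{[r]}$ is an ideal of $\mathfrak n_r$ contained in $\mathfrak k$, it acts as zero on $\mathbb C[Z]$.

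Suppose that $u$ vanishes at $gK$, where $g\in G_{\bar0}$. Then $g^{-1}u\in\mathfrak k$. So $T$ and $gTg^{-1}$ are both maximal tori of the centralizer of $u^2$. The identity component of $(N_r)_{\bar0}$ only rescales $x_i$ and $y_i$ for $i\le r$. Multiplying $g$ on the left by an element of it, we may assume that $g$ normalizes $T$. Then $g^{-1}$ carries $\{\pm\beta_i:i\le r\}$ to $\{\pm\beta_i:i\in S\}$ for some $S$, and so $gK\in Z_S$.

Theorem 1.3 now gives $DS_u\mathbb C[G/K]=\mathbb C[Z]$. The class of $s$ in $\mathbb C[Z]\otimes\mathrm{Br}_rX$ restricts on $Z_S$ to the function

$$nw_SK\longmapsto n\cdot\mathrm{Br}_r(w_S\varphi)=nw_S\cdot\mathrm{Br}_S\varphi .$$

By (2.2) this function is zero for $S\ne[r]$, and it is the constant $\varphi$ for $S=[r]$. Hence $\mathrm{Br}_rf=(\int1_{Z_{[r]}})\varphi$, where $1_{Z_S}$ denotes the characteristic function.

The $w_\sigma$ permute the $Z_S$ transitively, and $\sum_S\int1_{Z_S}=\int1=1$. This proves (2.3). ∎

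## 3. The duality theorem

*Diagrams*

Let $t$ be a finite family of invariant tensors in mixed tensor spaces. A *diagram in $t$* is a map obtained by tensor product and composition from the members of $t$, identity maps, graded permutations, evaluation and coevaluation. We draw it as a graph whose vertices are labelled by members of $t$.

We say that $t$ *generates* if the diagrams span $\mathrm{Hom}_G(V^{a,b},V^{c,d})$ for all $a,b,c,d$. By duality it is enough to consider invariant vectors, or invariant functionals.

*Maps which factor through projective modules*

In this subsection $V$ is any superspace, of dimension $(p|q)$, and $\Gamma=GL(V)$. Let $H\subseteq\Gamma$ be a quasireductive subgroup containing the parity operator, and let $t$ be a finite family of $H$-invariant tensors. We regard $t$ as one vector in a direct sum $W$ of mixed tensor spaces.

We say that $t$ *defines* $H$ if the stabilizer of $t$ in $\Gamma$ is the supergroup $H$ and the orbit $\Gamma_{\bar0}\,t$ is closed. The orbit map gives a homomorphism of $\Gamma$-algebras

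$$\rho\colon S(W^*)\longrightarrow\mathbb C[\Gamma/H]. \tag{3.1}$$

Let $Q\subseteq V^{\otimes pq}$ be the image of a Young idempotent for the rectangle with $p$ rows and $q$ columns. It is a typical irreducible $\Gamma$-module [BR], and hence it is projective over both $\Gamma$ and $H$.

Every module for either group is a subquotient of a sum of mixed tensor spaces. A projective module $P$ is also injective, so it is a summand of such a sum. Since $Q\otimes Q^*\otimes P\to P$ splits, $P$ is a summand of a sum of modules $Q\otimes V^{a,b}$.

**Proposition 3.2.** *The following are equivalent:*

(1) *$t$ defines $H$;*

(2) *$\rho$ is surjective;*

(3) *every $H$-homomorphism between mixed tensor spaces which factors through a projective module is a linear combination of diagrams in $t$.*

*Some finite family has these properties.*

*Proof.* The map $\Gamma/H\to W$ is a closed immersion exactly when it is a closed embedding of the underlying varieties and is injective on tangent spaces. This gives (1) $\Leftrightarrow$ (2).

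Let $X$ be a mixed tensor space. Frobenius reciprocity gives $\mathrm{Hom}_\Gamma(X,\mathbb C[\Gamma/H])=\mathrm{Hom}_H(X,\mathbb C)$. By duality for $\Gamma$ ([BR], [Se1]), the image of $\mathrm{Hom}_\Gamma(X,S(W^*))$ in this space is the span of the diagrams in $t$.

Assume (2). Then all $H$-maps $Q\otimes X\to\mathbb C$ are combinations of diagrams, because $Q\otimes X$ is projective over $\Gamma$. By duality, so are all $H$-maps into or out of $Q\otimes X$. A map through a projective module is a sum of composites of such maps, so (3) holds.

Conversely, (3) implies that $\mathrm{Hom}_\Gamma(P,\rho)$ is surjective for every projective $\Gamma$-module $P$. This gives (2).

Finally, $\mathbb C[\Gamma/H]$ is generated as an algebra by a finite dimensional submodule. This submodule is a quotient of a projective module, and hence of a sum $X$ of mixed tensor spaces. The resulting map $X\to\mathbb C[\Gamma/H]$ is an invariant $t\in X^*$ which satisfies (2). ∎

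*The main theorem*

We return to $G$, and put $t_r=\mathrm{Br}_rt$.

**Theorem 3.3.** *Let $V$ be a trivial source $G$-module.*

(a) *A finite family $t$ of $G$-invariant tensors generates if and only if $t_r$ defines $H_r$ for every $r=0,1,\dots,k$.*

(b) *A finite generating family exists.*

*Proof.* (a) Suppose that each $t_r$ defines $H_r$, and let $f\in(V^{a,b})^G$ satisfy $\mathrm{Br}_{r+1}f=0$. By Theorem 2.1(a) and Proposition 3.2, $\mathrm{Br}_rf$ is a combination of diagrams in $t_r$. Let $D$ be the same combination of diagrams in $t$. Since $\mathrm{Br}_r$ is symmetric monoidal, $\mathrm{Br}_r(f-D)=0$.

Every invariant $f$ satisfies $\mathrm{Br}_{k+1}f=0$. Applying the step above for $r=k,k-1,\dots,0$ expresses $f$ in terms of diagrams.

Conversely, suppose that $t$ generates. By Theorem 2.1(b), the diagrams in $t_r$ span all $H_r$-invariants. So $t_r$ defines $H_r$, by Proposition 3.2.

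(b) For each $r$ choose a finite family which defines $H_r$, and lift its members to $G$-invariants by Theorem 2.1(b). Let $t$ be the union of these lifts. Then $t_r$ satisfies condition (2) of Proposition 3.2 for every $r$, and (a) applies. ∎

**Example.** Let $G=OSp(V)$, and let $t$ consist of the form and its inverse. Then $t_r$ consists of the form on $V_r$ and its inverse. Its orbit is closed and its stabilizer is $OSp(V_r)=H_r$. We recover the theorem of [Se2], [DLZ] and [LZ1] that the Brauer algebra maps onto $\mathrm{End}_G(V^{\otimes d})$.

## 4. Relations among diagrams

*The free diagram category*

Let $V$ have trivial source, and let $t$ be a finite generating family. Let $\mathcal F$ be the linear rigid symmetric monoidal category freely generated by an object $V$ and the morphisms $t$, with direct sums and summands adjoined. Its morphisms are combinations of formal diagrams.

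Let $\pi_r\colon\mathcal F\to\mathrm{Rep}\,H_r$ be the functor which evaluates diagrams at $t_r$, and let $\mathcal I_r$ be its kernel. Each $\pi_r$ is full, by Theorem 2.1(b). The tensor ideal $\mathcal I_0$ consists of all relations among the diagrams in $t$.

**Theorem 4.1.** *The tensor ideal $\mathcal I_0$ is finitely generated.*

Fix $r$, and let $(p|q)$ be the dimension of $V_r$. Let $Q\in\mathcal F$ be the image of the Young idempotent of the $p\times q$ rectangle. Put $P=Q\otimes Q^*$, and let $\iota\colon\mathbf 1\to P$ be the coevaluation. We use the same letters for their images under $\pi_r$.

**Lemma 4.2.** *Some finitely generated tensor ideal $\mathcal J\subseteq\mathcal I_r$ contains every member of $\mathcal I_r$ with source $P$.*

*Proof.* Put $\Gamma=GL(V_r)$. Let $\mathcal J_0$ be generated by two relations: a closed loop equals $p-q$, and the Young idempotent of the $(p+1)\times(q+1)$ rectangle is zero. By [BR], these generate all relations among diagrams without vertices on $V_r$. Hence, for a mixed tensor space $X$, the space $\mathrm{Hom}_{\mathcal F/\mathcal J_0}(X,\mathbf 1)$ is a quotient of $\mathrm{Hom}_\Gamma(X,S(W^*))$, compatibly with evaluation at $t_r$.

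The ideal $\mathfrak i=\ker\rho$ of $S(W^*)$ is finitely generated. So there is a $\Gamma$-map $j\colon Y\to\mathfrak i$, with $Y$ a sum of mixed tensor spaces, whose image generates $\mathfrak i$. Let $\mathcal J$ be generated by $\mathcal J_0$ and a morphism $Y\to\mathbf 1$ representing $j$.

A map from a projective $\Gamma$-module to $\mathfrak i$ lifts to $Y\otimes S(W^*)$, and so represents a member of $\mathcal J$. Apply this to the projective modules $P\otimes X^*$. ∎

**Lemma 4.3.** *There are finitely many $H_r$-maps $a_j\colon P\to X_j$, with $X_j\in\mathcal T(V_r)$ and $a_j\iota=0$, which have the following property. Every $H_r$-map $\phi\colon P\to X$ with $X\in\mathcal T(V_r)$ and $\phi\iota=0$ has the form $\sum_jb_ja_j$.*

*Proof.* Put $C=P/\iota(\mathbb C)$. The map $\iota\otimes1-1\otimes\iota$ embeds $C$ in $P\otimes P$; take it as $a_1$. Every map $C\to X$ which factors through a projective module factors through $a_1$. It remains to treat the space $\underline{\mathrm{Hom}}(C,X)$ of maps modulo those. We may assume that $\mathrm{Rep}\,H_r$ is not semisimple, so $r<k$.

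The ideal of $\mathfrak g^{(r)}$ generated by $x_{r+1}$ and $y_{r+1}$ contains $\mathfrak g^{(r)}_{\bar1}$. So these two elements do not both act as zero on $V_r$. As $V_r$ is a sum of modules of the various types, they act by linearly independent operators. It follows that $\mathrm{Br}_{r+1}$ kills projective $H_r$-modules, and that the odd part of $\mathrm{Lie}\,H_r$ is $\mathfrak g^{(r)}_{\bar1}$.

This space carries the invariant symplectic form $\kappa$, so its top exterior power is the trivial module. The Nakayama functor of $\mathrm{Rep}\,H_r$ is therefore the identity (see [S2]). Auslander–Reiten duality then gives an isomorphism, natural in $X$,

$$\underline{\mathrm{Hom}}(C,X)\cong\underline{\mathrm{Hom}}(X,\mathbb C)^*. \tag{4.4}$$

Let $Q'$ be the object defined by the rectangle for $V_{r+1}$. Put $X'=Q'^*\otimes Q'$, with evaluation map $e\colon X'\to\mathbb C$.

Suppose that $g\colon X\to\mathbb C$ does not factor through a projective module. Then $\mathrm{Br}_{r+1}g\ne0$, by Theorem 2.1(a). The module $\mathrm{Br}_{r+1}X'$ is projective over $H_{r+1}$, so $\mathrm{Br}_{r+1}e$ factors through $\mathrm{Br}_{r+1}g$. By Theorem 2.1(b), there is an $H_r$-map $b\colon X'\to X$ with $\mathrm{Br}_{r+1}(gb)=\mathrm{Br}_{r+1}e\neq0$. In particular, $gb$ does not factor through a projective module.

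Thus $g\mapsto(gb)_b$ embeds $\underline{\mathrm{Hom}}(X,\mathbb C)$ in a product of copies of $\underline{\mathrm{Hom}}(X',\mathbb C)$. Dualizing by (4.4), we see that $\underline{\mathrm{Hom}}(C,X)$ is spanned by composites $C\to X'\to X$. Take the remaining $a_j$ to be a basis of $\mathrm{Hom}(C,X')$. ∎

*Proof of Theorem 4.1.* Put $\mathcal I_{k+1}=\mathcal F$, which is generated by $\mathrm{id}_{\mathbf 1}$. We show by descending induction that $\mathcal I_r$ is finitely generated.

Let $\mathcal Q$ be the tensor ideal generated by $\mathrm{id}_Q$. By Theorem 2.1(a) and the fullness of $\pi_r$, we have $\mathcal I_{r+1}\subseteq\mathcal I_r+\mathcal Q$. Decompose each of the finitely many generators of $\mathcal I_{r+1}$ accordingly. This gives a finitely generated ideal $\mathcal J'\subseteq\mathcal I_r$ with $\mathcal I_{r+1}\subseteq\mathcal J'+\mathcal Q$. Since $\mathcal I_r\subseteq\mathcal I_{r+1}$, we obtain

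$$\mathcal I_r=\mathcal J'+(\mathcal I_r\cap\mathcal Q).$$

Let $c\colon\mathbf 1\to X$ belong to $\mathcal I_r\cap\mathcal Q$. Every morphism $\mathbf 1\to Q\otimes X'$ factors through $\iota$. So $c=\phi\iota$ for some $\phi\colon P\to X$.

Apply Lemma 4.3 to $\pi_r(\phi)$, and lift the $a_j$ and $b_j$ to $\mathcal F$. The lifts of the $a_j$ are chosen once and for all. Then $\phi-\sum b_ja_j$ lies in $\mathcal J$, by Lemma 4.2. Hence $\mathcal I_r$ is generated by $\mathcal J$, $\mathcal J'$ and the finitely many morphisms $a_j\iota$. ∎

## 5. The exceptional superalgebras and the adjoint module

*Irreducible modules in defect one*

**Theorem 5.1.** *If $k\le1$, then every irreducible $G$-module has trivial source. In particular, for every irreducible module of $D(2,1;\alpha)$, $G(3)$ or $F(4)$, the homomorphisms between mixed tensor powers have a finite presentation by diagrams.*

*Proof.* We may assume that $G$ is connected and $k=1$. Typical irreducible modules are projective. Write $x,y,z$ for $x_1,y_1,z_1$. We use two known facts about atypical blocks in defect one ([Ge], [GS], [Ma], [Go], [GH]; see also [GHSS]).

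(B1) The projective cover $P$ of an atypical irreducible module $L$ has socle $L$, and $M=\mathrm{rad}\,P/\mathrm{soc}\,P$ is semisimple.

(B2) Each atypical block contains an irreducible module $L$ such that $DS_xL$ is multiplicity free over $\mathfrak g^{(1)}$.

The nonzero eigenspaces of $z$ are projective over $K$. So in any module it is enough to examine the kernel of $z$, which we indicate by a superscript $z$.

First let $L$ be as in (B2). Decompose $L^z$ under (1.1) as $\bigoplus_\nu A_\nu\otimes L'_\nu$, where the $L'_\nu$ are distinct irreducible $\mathfrak g^{(1)}$-modules. Contragredient duality fixes $L$ and each $L'_\nu$, so it fixes each $\mathfrak{gl}(1|1)$-module $A_\nu$. Also $\dim DS_xA_\nu\le1$.

The nonprojective indecomposable $\mathfrak{gl}(1|1)$-modules with $z=0$ are zigzag modules [ESS, §2]. Those of even dimension occur in dual pairs, and one member of each pair has two-dimensional $DS_x$. Those of odd dimension have one-dimensional $DS_x$, and are self-dual only in dimension one. So $A_\nu$ is the sum of a projective module and a module of dimension at most one. Thus $L$ has trivial source.

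Next let $L$ be any atypical irreducible module with trivial source. We show that $M$ has trivial source. By (B1), every irreducible module having a nonsplit extension with $L$ is a summand of $M$. The theorem then follows because blocks are connected.

Let $i\colon L\to P$ and $p\colon P\to L$ be the inclusion of the socle and the projection. Let $\Lambda$ be the exterior algebra on $x$ and $y$. Write $L^z=L^\circ\oplus F$, where $x$ and $y$ kill $L^\circ$ and $F$ is free. Then $L^\circ\cong\mathrm{Br}_1L$.

For $v\in L^\circ$, write $i(v)=xy\,v'$ with $v'\in P^z$. Let $\zeta(v)$ be the class of $p(v')$ in $\ker(xy)/(xL^z+yL^z)\cong\mathrm{Br}_1L$. This defines an endomorphism $\zeta$ of $\mathrm{Br}_1L$ which commutes with $N_1$ up to a character.

By Theorem 2.1(b) for $L\otimes L^*$, we have $\mathrm{End}_{N_1}(\mathrm{Br}_1L)=\mathbb C$. Since $\mathrm{Br}_1L$ is semisimple, it is irreducible. Hence $\zeta$ is invertible or zero.

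Both copies of $F$ split off the complex $L^z\to P^z\to L^z$. What remains is a complex $L^\circ\to\Lambda\otimes U\to L^\circ$, where $U$ is a $T$-module. The image of the first map is $xy\otimes U_1$, and the kernel of the second is $\mathrm{rad}\,\Lambda\otimes U+U_2$, for certain $T$-submodules $U_1,U_2\subseteq U$.

If $\zeta$ is invertible, then $U=U_1\oplus U_2$, and

$$M^z\cong(\mathrm{rad}\,\Lambda/\mathrm{soc}\,\Lambda)\otimes U_1\ \oplus\ \Lambda\otimes U_2 .$$

So $M$ has trivial source.

If $\zeta=0$, then $U_1\subseteq U_2$. In that case the nonprojective part of $P/\mathrm{soc}\,P$ over $K$ is $(\Lambda/\mathrm{soc}\,\Lambda)\otimes U_1$, and it lifts to $M$. Hence the exact sequence

$$0\to\mathrm{rad}\,P\to M\oplus P\to P/\mathrm{soc}\,P\to0$$

splits over $K$. By Theorem 1.2 it splits over $G$. This contradicts the Krull–Schmidt theorem, because $P$ is indecomposable and larger than both end terms. ∎

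*Trivalent graphs*

A *Jacobi diagram* is a diagram in the bracket of $\mathfrak g$, the form $\kappa$ and the inverse of $\kappa$. It is a graph whose internal vertices are trivalent.

**Theorem 5.2.** *Let $\mathfrak g$ be $D(2,1;\alpha)$, $G(3)$, $F(4)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, or $\mathfrak{osp}(m|2n)$, where $m,n\ge1$. Let $A$ be the supergroup of automorphisms of $\mathfrak g$ which preserve $\kappa$. The Jacobi diagrams span $(\mathfrak g^{\otimes d})^A$ for all $d$ if and only if $\mathfrak g\neq\mathfrak{osp}(2n+8|2n)$. In the excluded case it suffices to add the quartic invariant $\mathrm{str}(X^4)$ of the natural module.*

*Proof.* Take $G=A$ in the exceptional cases and $G=OSp(m|2n)$ in the orthosymplectic case. For $\mathfrak{sl}(m|n)$, let $G$ be $GL(m|n)$ extended by the negative supertranspose $\tau$. Let $V$ be the adjoint module of the given simple superalgebra, and let $t$ consist of the bracket, $\kappa$ and $\kappa^{-1}$.

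By Lemma 1.4, $V$ has trivial source. With its bracket and form, $V_r$ is $\mathfrak{sl}(m-r|n-r)$, or $\mathfrak{osp}(m-2r|2n-2r)$, or $\mathfrak g^{(r)}$ in the exceptional cases. We check the condition of Theorem 3.3.

*The orbit is closed.* Let $R$ be the identity component of $(H_r)_{\bar0}$, and let $Z$ be its centralizer in $GL(V_r)_{\bar0}$. By Luna's criterion [Lu], the orbit of $t_r$ is closed if $Zt_r$ is closed.

As an $R$-module, the even part of $V_r$ is a sum of distinct self-dual irreducible modules. The odd part is zero, or irreducible, or a sum of two distinct dual irreducible modules defining a $\mathbb Z$-grading of $V_r$. So $Z$ is a torus.

Suppose that $t_r$ has a limit under a one-parameter subgroup of $Z$. Since $t_r$ contains both $\kappa$ and $\kappa^{-1}$, that subgroup fixes $\kappa$. It is therefore trivial or a multiple of the $\mathbb Z$-grading, and so it fixes $t_r$. Hence $Zt_r$ is closed.

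*The stabilizer.* The stabilizer of $t_r$ is $\mathrm{Aut}(V_r,\kappa)$. We compare it with $H_r$ using the classification of automorphisms in [S1]. In every case the derivations which preserve $\kappa$ are inner, so only the components are in question.

For $\mathfrak{sl}(a|b)$ with $a\neq b$, the automorphism group is generated by $PGL(a|b)$ and $\tau$, and $\tau\in N_r$. For $\mathfrak{osp}(a|2b)$, the group $\mathrm{Aut}(V_r,\kappa)$ is the image of $OSp(a|2b)\subseteq N_r$, unless $(a|2b)=(8|0)$.

In the exceptional cases $H_0=A$. The group $\mathrm{Aut}(V_1,\kappa)$ is $\{\pm1\}$ for $D(2,1;\alpha)$, $PGL_2$ for $G(3)$, and $PGL_3\rtimes\mathbb Z/2$ for $F(4)$. The Weyl group of $\mathfrak g_{\bar0}$ contains $-1$. A representative of this element lies in $N_1$ and acts by $-1$ on the Cartan subalgebra of $V_1$. So $H_1=\mathrm{Aut}(V_1,\kappa)$ in all three cases.

The condition therefore fails only when $V_k=\mathfrak{so}_8$, that is, for $\mathfrak{osp}(2n+8|2n)$. There triality fixes $t_k$ but does not lie in $H_k=PO_8$. Adding $\mathrm{str}(X^4)$ reduces the stabilizer to $PO_8$. The new orbit is finite over the old one, so it is still closed. For $r<k$, adding an invariant tensor preserves condition (2) of Proposition 3.2. ∎

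## 6. Modules with no finite set of generating tensors

Let $n\ge2$, and let $G$ be $GL(n|n)$ or $OSp(2n|2n)$, with natural module $U$. In the first case let $\mathcal M=\mathrm{End}(U)$. In the second let $\mathcal M$ be the space of self-adjoint operators on $U$. The identity operator has supertrace zero, and

$$L=\{X\in\mathcal M:\mathrm{str}X=0\}/\mathbb C\,\mathrm{id}$$

is an irreducible $G$-module. In the first case it is $\mathfrak{psl}(n|n)$.

For $N\equiv1\pmod 4$, let $\omega_N$ be the graded antisymmetrization of $\mathrm{str}(X_1\cdots X_N)$. Setting one argument equal to $\mathrm{id}$ gives the corresponding expression in $N-1$ variables. That expression vanishes by cyclicity when $N>1$, since $N-1$ is even. So $\omega_N$ is an invariant functional on $L^{\otimes N}$.

**Theorem 6.1.** *Let $t$ be any finite family of invariant tensors of $L$. For all sufficiently large $N\equiv1\pmod4$, the invariant $\omega_N$ is not a linear combination of diagrams in $t$.*

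*Proof.* The functor $DS_{x_3+\dots+x_n}$ carries $\mathcal M$, the identity operator and the supertrace to the same objects for $n=2$. By the long exact sequences, it does the same for $L$ and $\omega_N$. So we may assume that $n=2$. From now on we use only that $t$ is $K$-invariant.

Let $\mathfrak a$ be the span of $x_1,y_1,x_2,y_2$, and let $\Lambda$ be its exterior algebra. Let $L_0\subseteq L$ be the common kernel of $z_1$ and $z_2$. The remaining eigenspaces are projective over $K$. So we may restrict all tensors to $L_0$ and compute in the stable category of $\Lambda$-modules.

In both cases the corresponding subspace of $\mathcal M$ is $\mathrm{End}(\mathbb C^{1|1})\oplus\mathrm{End}(\mathbb C^{1|1})$. In the orthosymplectic case, $\omega_N$ restricts to $1+(-1)^{N(N-1)/2}=2$ times the form for $GL(2|2)$. It therefore suffices to treat $GL(2|2)$. We have

$$L_0=\mathbb Ch\oplus\mathfrak a\oplus\mathbb Cz,$$

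where $z$ is the identity of the first block, and $h$ is the matrix unit $E_{11}$ of the first block minus that of the second. Giving the three summands degrees $-1,0,1$ makes $L_0$ a graded $\Lambda$-module.

*The class of $\omega_N$ is not zero.* A functional which factors through a free $\Lambda$-module vanishes on every vector killed by $x_1y_1x_2y_2$. The graded exterior power $\bigwedge^NL_0$ lies in degrees $-1,0,1$, so all of it is killed by $x_1y_1x_2y_2$. On the other hand, for $\xi=x_1+y_1$ we have $\xi^2=z$, and

$$\omega_N(h,\xi,\dots,\xi)=N!\,\mathrm{str}(h\xi^{N-1})=N!\neq0 .$$

*Diagrams cannot give this class.* The correspondence of [BGG] is a symmetric monoidal equivalence from the stable category of graded $\Lambda$-modules to $D^b(\mathrm{Coh}\,\mathbb P^3)$. Up to a change of parity, it sends $L_0$ to the complex

$$\mathcal O(-1)\to\mathcal O^4\to\mathcal O(1).$$

This complex is the monad of the null correlation bundle $\mathcal E$, which has rank two and trivial determinant.

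Identify $L_0$ with its dual. The stable classes of invariants of degree $d$ in $L_0^{\otimes N}$ form the space $H^d(\mathbb P^3,\mathcal E^{\otimes N}(-d))$. Only the degrees $0\le d\le3$ occur.

The bundle $\mathcal E$ is homogeneous under $Sp_4$, and Bott's theorem [Bo] gives $H^0(S^j\mathcal E)=0$ for $j>0$. So the classes of degree zero are the $SL_2$-invariant tensors of the fibre of $\mathcal E$.

Let $N_0$ bound the number of tensor factors in the members of $t$. Expand each member into its homogeneous components, and evaluate a diagram with $N$ ends. A nonzero term of the result involves at most three components of positive degree. It is therefore the image of a class in $H^d(\mathcal E^{\otimes N'}(-d))$, with $N'\le3N_0$, under an $SL_2$-equivariant map $\mathcal E^{\otimes N'}\to\mathcal E^{\otimes N}$. If $N>3N_0$, its projection to $S^N\mathcal E$ is zero.

Because of the change of parity, $\bigwedge^NL_0$ corresponds to $S^N\mathcal E$. The class of $\omega_N$ is nonzero and lies in this summand. Hence $\omega_N$ is not a combination of diagrams when $N>3N_0$. ∎
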